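\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\diag}{diag}
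\DeclareMathOperator{\Spec}{Spec}

\title[Counting points on the quantum Fermat quintic]{Degree zero Donaldson--Thomas invariants of the quantum Fermat quintic via the classical one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.-H.~Liu's formula for the degree zero Donaldson--Thomas invariants of the generic quantum Fermat quintic threefold. Its structure sheaf is written globally as the $(\ZZ/5)^2$-invariant part of a matrix algebra over the ordinary Fermat quintic. This leaves two local models, and a single count of plane partitions evaluates both.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The degree zero Donaldson--Thomas (DT) invariants of a projective Calabi--Yau threefold $Y$ are the virtual counts, in the sense of \cite{Tho00}, of its finite subschemes. They are Euler characteristics weighted by the Behrend function $\nu$ \cite{Beh09}. Behrend and Fantechi \cite{BF08} used this to show that their generating function is $M(-t)^{\chi(Y)}$, where $M(t)=\prod_{n\geq1}(1-t^n)^{-n}$ is MacMahon's generating function for plane partitions.

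Liu \cite{Liu19} extended DT theory to Kanazawa's quantum Fermat quintic threefolds \cite{Kan15}. Such a threefold is encoded by a sheaf $\sh{A}$ of non-commutative algebras on $X\cong\PP^3$, and its degree zero invariants form the series
\[
Z^{\sh{A}}(t)=\sum_{n\geq0}\chi\big(\Hilb^n(\sh{A}),\nu\big)\,t^n.
\]
For the generic quantum Fermat quintic, this series was computed in \cite{Liu20}. The purpose of this paper is to give a simpler proof of that result.

We start from a description of $\sh{A}$ on the whole of $X$. Let $Y\subset\PP^4$ be the ordinary Fermat quintic, and let $\rho:Y\to X$ raise each coordinate to the fifth power.

\begin{theorem}[= Theorem~\ref{thm:global}]
The group $G=(\ZZ/5)^2$ acts on $Y$ over $X$, and on the matrix algebra $\Mat_5(\CC)$, in such a way that
\[
\sh{A}\cong\big(\rho_*\sh{O}_Y\otimes\Mat_5(\CC)\big)^G.
\]
\end{theorem}

The action on $Y$ is free except at $50$ points, which form $10$ orbits. At these orbits the local model is the Jacobi algebra of Liu's quiver with potential $(Q,W)$. Everywhere else it is $\Mat_5(\CC[x,y,z])$, which contributes $M(-t^5)^5$. The space of free orbits has Euler characteristic $(-200-50)/25=-10$, and we arrive at the main theorem of \cite{Liu20}.

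\begin{theorem}[Liu; = Theorem~\ref{thm:main}]
The generic quantum Fermat quintic threefold satisfies
\[
Z^{\sh{A}}(t)=Z^{Q,W}(t)^{10}\,M(-t^5)^{-50},
\]
where $Z^{Q,W}$ is the DT series of $(Q,W)$ with framing vector $(1,1,1,1,1)$.
\end{theorem}

The calculation which produces $M(-t^5)^5$ also determines the first factor.

\begin{theorem}[Liu; = Theorem~\ref{thm:partitions}]
If $n_Q(\dd)$ counts the $Q$-multi-colored plane partitions of dimension vector $\dd$, then
\[
Z^{Q,W}(t)=\sum_{\dd}(-1)^{|\dd|+\langle\dd,\dd\rangle}\,n_Q(\dd)\,t^{|\dd|}.
\]
\end{theorem}

The proof in \cite{Liu20} compares ten affine charts and builds analytic local models along four strata of $X$. It carries these over to Hilbert schemes using analytic moduli spaces and GAGA, and proves that the punctual Hilbert schemes are locally trivial along each stratum. It then quotes the DT series of Quot schemes of $\CC^3$, repeats the stratification for the Jacobi algebra, and evaluates $Z^{Q,W}$ by a separate localization.

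Three changes shorten this. First, the global model replaces the charts and strata by the fact that a quadratic polynomial over $\ZZ/5$ takes no value three times. Second, we integrate $\nu$ over one Hilbert--Chow fibre at a time. This involves only complete local rings, so neither analytic moduli spaces nor local triviality are needed. Third, we localize with the full torus, although it does not preserve the potential. Its fixed points are evidently monomial, and their signs follow from the potential having weight one. No result of \cite{Liu20} and no previously computed DT invariant is used.

Several of the ideas have earlier sources. Berenstein and Leigh \cite[\S4]{BL01} represented a chart of a non-commutative quintic by clock and shift matrices, and interpreted it as a $(\ZZ/5)^2$-orbifold with discrete torsion. Theorem~\ref{thm:global} is a global form of their picture for Liu's algebra, and an instance of the description of cocycle twists as rings of invariants (see \cite{Dav17}). The passage from local to global series is modelled on \cite[\S4]{BF08}. The sign argument, in which an action of weight one trivializes the local monodromy, appears for $\Hilb^n(\CC^3)$ in Jiang \cite[\S5]{Jia26}. The local series $M(-t)^5$ is known from \cite{BR21}, and signed counts with a single framing vector from \cite{Sze08,You10,MR10}.

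\subsection*{Notations}

The ground field is $\CC$, modules are left modules, and we identify $\{0,\ldots,4\}$ with $\ZZ/5$. Fix a primitive fifth root of unity $q$. The algebra studied in \cite{Liu20} is
\[
R=\CC\langle t_0,\ldots,t_4\rangle\Big/\Big(\sum_k t_k^5,\ t_it_j-q_{ij}t_jt_i\Big),\qquad q_{ij}=q^{\epsilon(j-i)},
\]
where $\epsilon$ takes the values $0,1,-1,1,-1$ at $0,1,2,3,4$. Checking these five values gives
\begin{equation}\label{eq:cubic}
\epsilon(k)=2k^3-k\quad\text{in }\ZZ/5.
\end{equation}
The elements $\xi_i=t_i^5$ are central, and $X\subset\PP^4$ is the hyperplane $\sum\xi_i=0$. The sections of $\sh{A}$ on $X_k=\{\xi_k\neq0\}$ are the degree zero elements of $R[\xi_k^{-1}]$.

Let $\sh{B}$ be a coherent sheaf of algebras on a quasi-projective variety $S$, with $\sh{O}_S$ central. Then $\Hilb^n(\sh{B})$ denotes the closed subscheme of the Quot scheme which parameterizes $\sh{B}$-module quotients $\sh{B}\to\sh{F}$ of length $n$ over $\sh{O}_S$. We put $\chi_{\vir}(H)=\chi(H,\nu_H)$ and $Z^{\sh{B}}(t)=\sum_n\chi_{\vir}(\Hilb^n(\sh{B}))\,t^n$.

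We rely on the following general facts about schemes of finite type.
\begin{enumerate}
\item[(F1)] A weighted Euler characteristic may be computed by first integrating along the fibres of a morphism \cite{Mac74}. If a torus acts and preserves the weight function, only the fixed points contribute.
\item[(F2)] The Behrend function pulls back under \'etale maps and is multiplicative on products \cite[Proposition 1.5]{Beh09}. Points with isomorphic complete local rings have a common \'etale neighborhood \cite[Corollary 2.6]{Art69}. Hence $\nu_H(p)$ depends only on the $\CC$-algebra $\widehat{\sh{O}}_{H,p}$.
\item[(F3)] If $H$ is the critical scheme of a function $f$ on a smooth variety $N$, then $\nu_H(p)=(-1)^{\dim N}(1-\chi(\MF_p))$ \cite[\S1.2]{Beh09}. Here $\MF_p$ is the Milnor fibre at $p$, which is empty if $f$ is constant near $p$.
\item[(F4)] Let $f:(\CC^m,0)\to(\CC,0)$ be a non-zero holomorphic germ with a critical point at $0$, not necessarily isolated. Then the monodromy of its Milnor fibre has Lefschetz number zero (A'Campo \cite{AC73}).
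\end{enumerate}

\section{Quivers with potential}\label{sec:quivers}

We set up the two local models together, using a parameter $r\in\{1,5\}$. Let $Q_r$ be the quiver with vertex set $\ZZ/r$ and arrows
\[
x_i,y_i:i\to i+1,\qquad z_i:i\to i+3.
\]
Composing paths from right to left, we give it the potential
\[
W_r=\sum_{i\in\ZZ/r}y_{i+4}\,(x_{i+3}z_i-z_{i+1}x_i).
\]
For a dimension vector $\dd=(d_i)$, put $|\dd|=\sum_i d_i$. The Euler form of $Q_r$ is given by $\langle\dd,\dd\rangle=\sum_i(d_i^2-2d_id_{i+1}-d_id_{i+3})$.

The Jacobi algebra of a quiver with potential is its path algebra modulo the cyclic derivatives of the potential. The derivatives of $W_r$ say exactly that $x$, $y$ and $z$ commute. So a $\Jac(Q_r,W_r)$-module is a $\ZZ/r$-graded module over
\[
P=\CC[x,y,z]=\bigoplus_{k\in\ZZ/r}P_k,\qquad \deg x=\deg y=1,\quad\deg z=3.
\]

Liu's quiver is $Q=Q_5$. The potential in \cite[\S6.2]{Liu20} is $W=\bm{yxz}-q\,\bm{yzx}$, with $\bm{x}=\sum x_i$, $\bm{y}=\sum y_i$ and $\bm{z}=\sum q^iz_i$. Let $\Hilb^{\dd}(Q,W)$ be the scheme of quotients of $\Jac(Q,W)$ with dimension vector $\dd$, or equivalently of $(1,1,1,1,1)$-framed representations. By definition,
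\[
Z^{Q,W}(t)=\sum_{\dd}\chi_{\vir}\big(\Hilb^{\dd}(Q,W)\big)\,t^{|\dd|}.
\]

Writing $E_{ij}$ for the matrix units, we define our local models by
\[
B_r=\bigoplus_{0\leq i,j\leq4}P_{i-j}\,E_{ij}\subset\Mat_5(P).
\]
Thus $B_1=\Mat_5(P)$. We view $B_r$ as a coherent sheaf of algebras on $\Spec P_0=\CC^3/\mu_r$.

\begin{lemma}\label{lem:jacobi}
There are isomorphisms $\Jac(Q,W)\cong\Jac(Q_5,W_5)\cong B_5$ taking the idempotent of the vertex $i$ to $E_{ii}$. In particular, $Z^{Q,W}=Z^{B_5}$.
\end{lemma}

\begin{proof}
Written out, $W=\sum_i y_{i+4}(q^ix_{i+3}z_i-q^{i+2}z_{i+1}x_i)$. The substitution $x_i\mapsto q^{-i}x_i$ turns this into $q^2W_5$. (If the words defining $W$ are read from left to right instead, the $i$-th summand of $W_5$ just acquires a factor $-q^{i+1}$, which can be absorbed in $y_{i+4}$.) Modulo the commutation relations, a path from $j$ to $i$ is the same as a monomial of degree $i-j$. This gives the second isomorphism.
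\end{proof}

Grade $P^{\oplus5}=\bigoplus_{v=0}^4Pe_v$ by $\deg e_v=v\bmod r$. Let $\Quot_r^{\dd}$ be the scheme of its graded quotients with dimension vector $\dd$.

\begin{lemma}\label{lem:quot}
We have $\Hilb^n(B_r)\cong\coprod_{5|\dd|=rn}\Quot_r^{\dd}$ and $\Hilb^{\dd}(Q,W)\cong\Quot_5^{\dd}$. The quotients of $B_r$ supported at the origin correspond to those on which $x,y,z$ are nilpotent.
\end{lemma}

\begin{proof}
A $B_5$-module is a graded $P$-module, and the $v$-th column of $B_5$ is $Pe_v$. For $r=1$, the Morita equivalence $F\mapsto E_{00}F$ from $B_1$-modules to $P$-modules takes $B_1$ to $P^{\oplus5}$ and divides dimensions by $5$. Both identifications are $P_0$-linear and hold in flat families.
\end{proof}

Finally, we recall why $\Quot_r^{\dd}$ is a critical locus; compare \cite[Theorem 1.3.1]{Sze08} and \cite[Theorem 2.6]{BR21}. Consider representations of $Q_r$ on the spaces $\CC^{d_i}$, with no relations imposed, together with five vectors $e_v\in\CC^{d_{v\bmod r}}$ which generate the representation. The group $\prod\GL_{d_i}$ acts freely on these data. The quotient $N_r^{\dd}$, if non-empty, is a smooth variety with
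\begin{equation}\label{eq:dim}
\dim N_r^{\dd}=5|\dd|/r-\langle\dd,\dd\rangle.
\end{equation}
The partial derivatives of $\Tr W_r$ are the matrix entries of the relations. So the critical scheme of $\Tr W_r:N_r^{\dd}\to\CC$ is $\Quot_r^{\dd}$.

\section{Global and local models of $(X,\sh{A})$}

\subsection{The global model}

Let $Y=\{s_0^5+\ldots+s_4^5=0\}\subset\PP^4$, and define $\rho:Y\to X$ by $\xi_i=s_i^5$. The shift and clock matrices $a=\sum_iE_{i+1,i}$ and $b=\sum_iq^iE_{ii}$ satisfy $ba=qab$. The $25$ matrices $a^kb^l$ form a basis of $\Mat_5(\CC)$. Each has fifth power $1$, and all but the identity are traceless.

Let $(\alpha,\beta)\in G=(\ZZ/5)^2$ act by
\[
s_i\mapsto q^{\alpha i+\beta i^2}s_i,\qquad a\mapsto q^{-\alpha}a,\qquad b\mapsto q^{-\beta}b.
\]
On $\Mat_5(\CC)$ this is conjugation by $a^{\beta}b^{-\alpha}$. The basis $a^kb^l$ shows that each character of $G$ occurs exactly once in $\Mat_5(\CC)$.

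\begin{theorem}\label{thm:global}
There is an isomorphism of $\sh{O}_X$-algebras
\[
\sh{A}\cong\big(\rho_*\sh{O}_Y\otimes\Mat_5(\CC)\big)^G.
\]
\end{theorem}

\begin{proof}
Call the right hand side $\sh{A}'$. For $\mm\in\ZZ^5$ with $\sum m_i=0$, put
\[
t^{\mm}=t_0^{m_0}\cdots t_4^{m_4},\qquad \sigma^{\mm}=s_0^{m_0}\cdots s_4^{m_4}\otimes a^{\sum im_i}\,b^{\sum i^2m_i}.
\]
On $X_k$, both $\sh{A}$ and $\rho_*\sh{O}_Y$ are free on the degree zero monomials with $0\leq m_i\leq4$ for all $i\neq k$. Each monomial in the $s_i$ becomes invariant when tensored with exactly one of the $a^kb^l$. Hence, for $\mm$ in this range, the $t^{\mm}$ form a basis of $\sh{A}|_{X_k}$ and the $\sigma^{\mm}$ form a basis of $\sh{A}'|_{X_k}$. It therefore suffices to find a homomorphism of $\CC(X)$-algebras between the generic stalks which sends every $t^{\mm}$ to a non-zero constant multiple of $\sigma^{\mm}$.

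Let $u_i=t_it_0^{-1}$ for $1\leq i\leq4$. Up to a power of $q$, we have $t^{\mm}=u_1^{m_1}\cdots u_4^{m_4}$. Moreover $u_iu_j=q_{0i}q_{ij}q_{0j}^{-1}u_ju_i$, and \eqref{eq:cubic} gives
\[
\epsilon(i)+\epsilon(j-i)-\epsilon(j)=2\big(i^3+(j-i)^3-j^3\big)=i^2j-ij^2\quad\text{in }\ZZ/5.
\]
Since also $u_i^5=q_{0i}^{-10}t_i^5t_0^{-5}$, we obtain
\begin{equation}\label{eq:relations}
u_iu_j=q^{i^2j-ij^2}u_ju_i,\qquad u_i^5=\xi_i/\xi_0.
\end{equation}
These relations present the generic stalk of $\sh{A}$, because they reduce any word in the $u_i$ to a multiple of one of its $625$ basis monomials. The invariant elements $(s_i/s_0)\otimes a^ib^{i^2}$ also satisfy \eqref{eq:relations}, as $b^{i^2}a^j=q^{i^2j}a^jb^{i^2}$. So $u_i\mapsto(s_i/s_0)\otimes a^ib^{i^2}$ is the required homomorphism.
\end{proof}

Let $\sh{B}$ be the $G$-invariant part of the direct image of $\sh{O}_Y\otimes\Mat_5(\CC)$ on $Y/G$. By the theorem, $\sh{A}$ is the direct image of $\sh{B}$ under the finite map $Y/G\to X$. Direct image under a finite map identifies modules over the two algebras, preserving lengths and flat families. Thus
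\begin{equation}\label{eq:AB}
\Hilb^n(\sh{A})\cong\Hilb^n(\sh{B}).
\end{equation}

\subsection{The two local models}

\begin{lemma}\label{lem:stabilizers}
The action of $G$ on $Y$ is free outside the $50$ points with exactly two non-zero coordinates. At each of these points the stabilizer has order $5$, and it has a generator which multiplies suitable local coordinates $x,y,z$ by $q,q,q^3$.
\end{lemma}

\begin{proof}
A non-zero element $(\alpha,\beta)$ fixes $p$ if and only if $\phi(i)=\alpha i+\beta i^2$ is constant on $\{i:s_i(p)\neq0\}$. This set has at least two elements, while $\phi$ takes no value three times. So only the $\binom52\cdot5=50$ points in the statement can be fixed.

At such a point, write the two indices as $m\pm\delta$ with $\delta\neq0$. The stabilizer is given by $\alpha=-2m\beta$. The quintic equation can be solved locally for $s_{m-\delta}/s_{m+\delta}$, so the ratios $s_i/s_{m+\delta}$ for $i=m+2\delta,\ m-2\delta,\ m$ are local coordinates centered at $p$. Their weights are
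\[
\phi(i)-\phi(m+\delta)=\beta\big((i-m)^2-\delta^2\big),
\]
that is, $3\beta\delta^2$, $3\beta\delta^2$ and $-\beta\delta^2$. For $\beta=2\delta^{-2}$ these are $1,1,3$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $p\in Y$ has a stabilizer $G_p$ of order $r$. Then the completion of $(Y/G,\sh{B})$ at the image of $p$ is isomorphic to the completion of $(\CC^3/\mu_r,B_r)$ at the origin.
\end{proposition}

\begin{proof}
Taking invariants commutes with completion. The completed direct image of $\sh{O}_Y$ is a product over the orbit of $p$, whose factors $G$ permutes transitively. So the completions of $\sh{O}_{Y/G}$ and $\sh{B}$ are
\[
\CC[\![x,y,z]\!]^{G_p}\quad\text{and}\quad\big(\CC[\![x,y,z]\!]\otimes\Mat_5(\CC)\big)^{G_p}.
\]
This settles the case $r=1$. If $r=5$, the generator from Lemma~\ref{lem:stabilizers} acts on matrices by conjugation with $c=a^\beta b^{-\alpha}$. Since $c^5=1$ and $c,\ldots,c^4$ are traceless, every fifth root of unity is a simple eigenvalue of $c$. Choose a basis in which $c=\diag(1,q^{-1},\ldots,q^{-4})$. The generator then multiplies $E_{ij}$ by $q^{j-i}$ and $P_k$ by $q^k$, so the invariants form the completion of $\bigoplus P_{i-j}E_{ij}=B_5$.
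\end{proof}

\section{Computation of Donaldson--Thomas invariants}

\subsection{A product formula}

In this subsection, $\sh{B}$ is any coherent sheaf of algebras on a quasi-projective variety $S$. Let $h:\Hilb^n(\sh{B})\to\Sym^n(S)$ be the Hilbert--Chow morphism $\sh{F}\mapsto\sum_p\dim(\sh{F}_p)\,p$. For $p\in S$, set
\[
c_n(p)=\chi\big(h^{-1}(np),\nu\big),\qquad Z^{\sh{B}}_p(t)=\sum_{n\geq0}c_n(p)\,t^n.
\]
Here and below, $\nu$ is the Behrend function of the whole Hilbert scheme, and fibres carry the reduced structure.

\begin{lemma}\label{lem:fibres}
The series $Z^{\sh{B}}_p$ depends only on the completion of $(S,\sh{B})$ at $p$. For distinct points $p_1,\ldots,p_k$, we have
\[
\chi\big(h^{-1}(n_1p_1+\ldots+n_kp_k),\nu\big)=c_{n_1}(p_1)\cdots c_{n_k}(p_k).
\]
\end{lemma}

\begin{proof}
A module of length $n$ supported at $p$ is killed by $\mathfrak{m}_p^n$. So $h^{-1}(np)$ is the variety of left ideals of codimension $n$ in $\widehat{\sh{B}}_p/\mathfrak{m}_p^n\widehat{\sh{B}}_p$. By the Chinese remainder theorem, direct sum is a bijective morphism $\prod_ih^{-1}(n_ip_i)\to h^{-1}(\sum n_ip_i)$.

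It remains to compare the weights at a point $\sh{F}=\bigoplus\sh{F}_i$. Let $\Lambda$ be a finite-dimensional local commutative $\CC$-algebra. A $\Lambda$-flat quotient of $\sh{B}\otimes\Lambda$ deforming $\sh{F}$ has finite length and the same support as $\sh{F}$. Giving one is therefore the same as giving, for each $i$, a $\Lambda$-flat quotient of $\widehat{\sh{B}}_{p_i}\otimes\Lambda$ deforming $\sh{F}_i$. These deformation functors are pro-represented by the complete local rings of the Hilbert schemes. Hence the ring at $\sh{F}_i$ depends only on $\widehat{\sh{B}}_{p_i}\to\sh{F}_i$, and the ring at $\sh{F}$ is that of $\prod_i\Hilb^{n_i}(\sh{B})$ at $(\sh{F}_i)_i$. Both claims now follow from (F2).
\end{proof}

\begin{proposition}\label{prop:product}
Let $\Sigma\subset S$ be finite, and suppose that $Z_p^{\sh{B}}$ is the same series $C(t)$ for all $p\in U=S\setminus\Sigma$. Then
\[
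Z^{\sh{B}}(t)=C(t)^{\chi(U)}\prod_{p\in\Sigma}Z^{\sh{B}}_p(t).
\]
\end{proposition}

\begin{proof}
By (F1) and Lemma~\ref{lem:fibres}, $Z^{\sh{B}}$ is the Euler characteristic of $\coprod_n\Sym^n(S)$, where the cycle $\sum n_ip_i$ has weight $\prod c_{n_i}(p_i)t^{n_i}$. Each cycle is uniquely the sum of one on $\Sigma$ and one on $U$. The cycles on $\Sigma$ give the factor $\prod_{p\in\Sigma}Z_p^{\sh{B}}$.

The cycles on $U$ with exactly $k$ points in their support are covered $k!$-to-one by $\Conf_k(U)\times\ZZ_{>0}^k$, where $\Conf_k(U)$ is the space of ordered $k$-tuples of distinct points. Forgetting one point at a time shows that $\chi(\Conf_k(U))=\prod_{j=0}^{k-1}(\chi(U)-j)$. So the cycles on $U$ give the factor
\[
\sum_{k\geq0}\binom{\chi(U)}{k}\big(C(t)-1\big)^k=C(t)^{\chi(U)}.\qedhere
\]
\end{proof}

\subsection{The local series}

All signs come from the next lemma; compare \cite[\S5]{Jia26}. The fixed point in it need not be isolated.

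\begin{lemma}\label{lem:sign}
Let $\CC^*$ act on a smooth variety $N$, and let $f$ be a regular function with $f(\lambda\cdot w)=\lambda f(w)$. If $p$ is a fixed point of the critical scheme $H$ of $f$, then $\nu_H(p)=(-1)^{\dim N}$.
\end{lemma}

\begin{proof}
By (F3), we must show that $\chi(\MF_p)=0$. We have $f(p)=0$, and may assume that $f$ is not identically zero near $p$. Averaging a chart over $S^1\subset\CC^*$ gives holomorphic coordinates at $p$ in which $S^1$ acts linearly, and we may take the action to be unitary. Let $D$ be a small ball in these coordinates, so that $\MF_p=D\cap f^{-1}(\eta)$ for small $\eta>0$. The map
\[
S^1\times\MF_p\to D\cap\{|f|=\eta\},\qquad(\lambda,w)\mapsto\lambda\cdot w
\]
trivializes the Milnor fibration. The monodromy is thus the identity, and its Lefschetz number is $\chi(\MF_p)$. This vanishes by (F4).
\end{proof}

By a plane partition we mean a finite subset of $\ZZ_{\geq0}^3$ which is downward closed for the coordinatewise order; its elements are called boxes. In a $5$-tuple $(\pi_0,\ldots,\pi_4)$ of plane partitions, give the box $(i,j,k)\in\pi_v$ the color $v+i+j+3k\in\ZZ/r$. Let $n_r(\dd)$ be the number of $5$-tuples having $d_w$ boxes of color $w$ for each $w$.

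\begin{proposition}\label{prop:count}
For $r\in\{1,5\}$, we have
\[
\chi_{\vir}\big(\Quot_r^{\dd}\big)=(-1)^{5|\dd|/r+\langle\dd,\dd\rangle}\,n_r(\dd),
\]
and the series at the origin satisfies $Z_0^{B_r}=Z^{B_r}$. In particular,
\[
Z_0^{B_1}(t)=M(-t^5)^5,\qquad Z_0^{B_5}(t)=Z^{Q,W}(t).
\]
\end{proposition}

\begin{proof}
The torus $T=(\CC^*)^3\times(\CC^*)^5$ acts on $N_r^{\dd}$ by scaling the three families of arrows and the five vectors $e_v$. It preserves $\Quot_r^{\dd}$, and hence its Behrend function. The monomials $x^iy^jz^ke_v$ of $P^{\oplus5}$ have pairwise distinct $T$-weights. So a quotient is fixed if and only if its kernel is spanned by monomials. Recording the monomials outside the kernel identifies the fixed points with the $5$-tuples counted by $n_r(\dd)$.

The subgroup $\CC^*\subset T$ which scales only the arrows $x_i$ acts on $\Tr W_r$ with weight one. By Lemma~\ref{lem:sign}, $\nu=(-1)^{\dim N_r^{\dd}}$ at every $T$-fixed point. Now (F1) and \eqref{eq:dim} give the first formula. The locus where $x,y,z$ are nilpotent is $T$-invariant and contains all fixed points, so integrating $\nu$ over it gives the same number. By Lemma~\ref{lem:quot}, this means $Z_0^{B_r}=Z^{B_r}$.

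For $r=1$, the number $\langle d,d\rangle=-2d^2$ is even, so $Z^{B_1}(t)=\sum_dn_1(d)(-t^5)^d=M(-t^5)^5$. For $r=5$, apply Lemma~\ref{lem:jacobi}.
\end{proof}

\subsection{The quantum Fermat quintic}

\begin{theorem}\label{thm:main}
The generic quantum Fermat quintic threefold satisfies
\[
Z^{\sh{A}}(t)=Z^{Q,W}(t)^{10}\,M(-t^5)^{-50}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:AB}, we may replace $(X,\sh{A})$ with $(Y/G,\sh{B})$. Let $\Sigma\subset Y/G$ be the set of non-free orbits and $U$ its complement. A smooth quintic threefold has Euler characteristic $-200$, so Lemma~\ref{lem:stabilizers} gives
\[
|\Sigma|=\frac{50}{5}=10,\qquad\chi(U)=\frac{-200-50}{25}=-10.
\]
By Proposition~\ref{prop:local}, Lemma~\ref{lem:fibres} and Proposition~\ref{prop:count}, the series $Z_p^{\sh{B}}$ equals $Z^{Q,W}(t)$ for $p\in\Sigma$ and $M(-t^5)^5$ for $p\in U$. Proposition~\ref{prop:product} finishes the proof.
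\end{proof}

\begin{remark}
The stratum $X_{(i)}$ of \cite{Liu20} consists of the points with exactly $i+2$ non-zero coordinates. For $i\geq1$, each of them lies under $5^{i+1}/25=5^{i-1}$ points of $U$. The combination $\chi(X_{(1)})+5\chi(X_{(2)})+25\chi(X_{(3)})$ which appears there is thus $\chi(U)$.
\end{remark}

\section{Multi-colored plane partitions}

It remains to restate the case $r=5$ of Proposition~\ref{prop:count} in Liu's terms. The following definition, specialized to $Q$, and the bijection in the proof are from \cite[\S6.2]{Liu20}.

\begin{definition}
Let $\pi$ be a plane partition, and let $K$ assign a non-empty subset of $\ZZ/5$ to each of its boxes. The pair $(\pi,K)$ is a \emph{$Q$-multi-colored plane partition} if $w\in K(i,j,k)$ implies
\[
w-1\in K(i-1,j,k),\qquad w-1\in K(i,j-1,k),\qquad w-3\in K(i,j,k-1),
\]
each condition being imposed when its box has non-negative coordinates. Its dimension vector $\dd$ has as $d_w$ the number of boxes whose set contains $w$. Let $n_Q(\dd)$ count the pairs with dimension vector $\dd$.
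\end{definition}

\begin{theorem}\label{thm:partitions}
For every dimension vector $\dd$,
\[
\chi_{\vir}\big(\Hilb^{\dd}(Q,W)\big)=(-1)^{|\dd|+\langle\dd,\dd\rangle}\,n_Q(\dd).
\]
Consequently, $Z^{Q,W}(t)=\sum_{\dd}(-1)^{|\dd|+\langle\dd,\dd\rangle}\,n_Q(\dd)\,t^{|\dd|}$.
\end{theorem}

\begin{proof}
Given $(\pi,K)$, put
\[
\pi_v=\{(i,j,k)\in\pi:\ v+i+j+3k\in K(i,j,k)\}.
\]
The conditions on $K$ say precisely that each $\pi_v$ is a plane partition. Conversely, a $5$-tuple $(\pi_v)$ determines $\pi=\bigcup\pi_v$ and $K(i,j,k)=\{v+i+j+3k:(i,j,k)\in\pi_v\}$. These constructions are mutually inverse. They preserve dimension vectors, since different values of $v$ give different colors to a given box. Thus $n_Q(\dd)=n_5(\dd)$, and the theorem follows from Lemma~\ref{lem:quot} and Proposition~\ref{prop:count}.
\end{proof}

\begin{remark}
The sign simplifies to $(-1)^{\sum_id_id_{i+3}}$. The five tuples with one box have sign $+1$. Of the $25$ tuples with two boxes, $15$ have sign $+1$ and $10$ have sign $-1$. Hence $Z^{Q,W}(t)=1+5t+5t^2+\ldots$ and $Z^{\sh{A}}(t)=1+50t+1175t^2+\ldots$, in agreement with \cite{Liu20}.
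\end{remark}

\end{document}
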